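\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Wu}{\mathscr{W}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\argmin}{argmin}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Droplet resolution for the anisotropic Cahn--Hilliard equation with disparate mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the long-time behaviour of the anisotropic Cahn--Hilliard equation with disparate mobility in $\R^d$, $d=2,3$, uniformly in the interface width $\eps$. For general initial data of bounded mass and energy, the solution given by the JKO scheme is close to a finite union of disjoint Wulff shapes, outside a set of times of measure $O(\eps^{-(d-2)/2})$. No energy convergence assumption is made. In the plane, every sharp interface limit approaches the family of such unions as $t\to\infty$. In three dimensions, the droplets form well before the time $\eps^{-1}$ at which Ostwald ripening is expected. The proof is based on a Heintze--Karcher inequality for diffuse interfaces.
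\end{abstract}

\tableofcontents

\section{Introduction}

The Cahn--Hilliard equation describes the separation of a binary mixture into two phases, divided by a layer of width $\eps$. When the surface tension depends on the orientation of the layer, as it does in crystals, the minority phase is expected to end up as a collection of droplets, each a dilated copy of the Wulff shape. Theories of coarsening take this picture as their starting point. We prove it for the model
\begin{equation}\label{eq:CH}
\partial_tu=\Div(u\nabla\mu),\qquad \mu=-\eps\Div A_p(\nabla u)+\frac1\eps W'(u)\qquad\text{in }(0,\infty)\times\R^d,\quad d=2,3.
\end{equation}
Here $u\ge0$, $W(u)=u^2(1-u)^2$, and $A$ is the square of a smooth, uniformly convex norm, with gradient $A_p$. The mobility $u$ is called disparate because it vanishes in only one of the two phases. The energy and its dissipation rate are
\begin{equation}\label{eq:ED}
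E_\eps(u)=\int_{\R^d}\eps A(\nabla u)+\frac1\eps W(u)\diff x,\qquad D=\int_{\R^d}u|\nabla\mu|^2\diff x.
\end{equation}

Elbar and Poiatti \cite{EP} showed, on the torus, that solutions of \eqref{eq:CH} converge as $\eps\to0$ to an anisotropic Hele-Shaw flow. Their theorem concerns bounded time intervals and assumes that the energies converge to the perimeter of the limit. It leaves open which shapes the evolution produces.

Our main result answers this question without any assumption on the energies. We prove that every configuration with bounded mass and energy and with $D\ll\eps^{(d-2)/2}$ is close to a finite union of disjoint Wulff shapes. Since $D$ is integrable in time, solutions spend only a time $O(\eps^{-(d-2)/2})$ away from such unions. The estimate holds on the whole half-line $t>0$ and through all changes of topology. We work in $\R^d$ because the statement is false on the torus, where lamellae and cylinders are also equilibria.

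One might try to let $\eps\to0$ first and then apply an Alexandrov theorem to the limit. This is obstructed in several ways. The limit may contain hidden interfaces and clouds of small droplets, which carry energy and could exert forces. The dissipation gives no control of $\mu$ where $u$ is small. Finally, anisotropic energies have no monotonicity formula.

We argue instead on the diffuse interface itself. Let $Q=\sqrt{A(\nabla u)}$, let $H$ be the anisotropic mean curvature of the level sets of $u$, and define the pressure
\begin{equation}\label{eq:Pi}
\Pi=u\mu+\eps Q^2-\frac1\eps W(u).
\end{equation}
Given a point $y$ and a level $s<u(y)$, inflate a Wulff shape centred at $y$ until it touches $\{u=s\}$, and call the contact point $\pi_sy$. A one-dimensional argument in the variable $s$ gives, formally,
\begin{equation}\label{eq:formal}
\Pi(y)\le\int_0^{u(y)}2\eps\,(QH)(\pi_sy)\diff s+\int_0^{u(y)}\big(\mu(y)-\mu(\pi_sy)\big)\diff s .
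\end{equation}
Now integrate in $y$. The Heintze--Karcher inequality, applied to each level set, bounds the first term by $\frac{d-1}d\int2\eps Q^2$. The second term is small when $D$ is small, because the segment from $y$ to $\pi_sy$ runs where the mobility is at least $s$. On the other hand, the virial identity says that $\int\Pi$ is close to $\frac{d-1}d\int2\eps Q^2$. So the Heintze--Karcher inequality is almost an equality on most level sets, and this forces Wulff shapes. Hidden interfaces and small droplets need no separate treatment, since they enter with the right sign.

\subsection{Literature review}

\subsubsection{Cahn--Hilliard equation with disparate mobility}

The Hele-Shaw limit of the isotropic equation was derived formally by Glasner \cite{Glasner}. It was proved under an energy convergence assumption by Kroemer and Laux \cite{KL} in $\R^d$, and by Elbar and Poiatti \cite{EP} for anisotropic and inhomogeneous energies on the torus. Both papers construct solutions by the JKO scheme \cite{JKO}. The corresponding scheme for the limit flow is due to Otto \cite{Otto}, and its known convergence result is also conditional \cite{CL}. Dai and Du \cite{DD} found by formal asymptotics a second time scale $t\sim\eps^{-1}$, on which separate components exchange mass through the phase of low mobility. This is the scale of Ostwald ripening. We know of no earlier result on the asymptotic shape of solutions of \eqref{eq:CH} with general data that is uniform in $\eps$, even in the isotropic case.

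\subsubsection{Alexandrov theorems and long-time behaviour of sharp interfaces}

The proof of Alexandrov's theorem through the inequality of Heintze and Karcher \cite{HK}, along inner normal rays, is due to Montiel and Ros \cite{MR}. Its anisotropic version is due to He, Li, Ma and Ge \cite{HLMG}. We use this method on each level set. Extensions to sets of finite perimeter and to almost critical sets are in \cite{DM,DKS,DMMN,San}.

Julin and Niinikoski \cite{JN} made the method quantitative and deduced that volume-preserving mean curvature flow approaches unions of equal balls in dimensions two and three. See \cite{JMPS,JMOS} for convergence rates and for the two-phase Mullins--Sekerka flow, and \cite{KK,Kim} for anisotropic and crystalline curvature flows in the plane. These are the closest earlier results. They concern sharp interfaces, and flows whose dissipation forces the curvature towards a single constant. In our problem the limiting radii are unrelated to each other.

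\subsubsection{Diffuse interfaces}

For the isotropic Allen--Cahn energy, an Alexandrov-type theorem for exact critical points is proved in \cite{MaR}. Resolution into diffuse balls for the volume-preserving Allen--Cahn flow at fixed $\eps$ is proved in \cite{BMR}. Both rest on the radial symmetry of solutions of semilinear equations. The varifold theory of \cite{Chen,RT} needs control of the chemical potential in both phases. For anisotropic energies, De Rosa and Pigati \cite{DP} obtain integral limit varifolds for critical points of bounded index. We use none of these results. The quantity $\eps Q^2-W(u)/\eps$ in \eqref{eq:Pi} is the one in Modica's gradient bound \cite{Modica}. The idea of touching a phase field with radial objects and measuring the contact set goes back to Savin \cite{Savin}.

\subsection*{Contents of the paper}

Section \ref{sec:prelim} fixes the setting and states the results. Section \ref{sec:HK} proves a rigorous form of \eqref{eq:formal}. Section \ref{sec:static} deduces the Alexandrov theorem for diffuse interfaces, and Section \ref{sec:dynamic} applies it to the evolution. Appendix \ref{app} contains the regularity of the JKO minimizers.

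\section{Preliminaries and main results}\label{sec:prelim}

\subsection{Notation and functional settings}

Throughout, $d\in\{2,3\}$ and $n=d-1$. We write $a^\pm=\max(\pm a,0)$, and $B_L$ for the Euclidean ball of radius $L$ centred at the origin. The quadratic Wasserstein distance between measures of equal mass is $W_2$. Constants $C,c>0$ depend only on $d$, on $A$ and on the bound $M$ introduced below. Further dependence is shown by subscripts. Convergence in measure always means local convergence in measure.

\subsection{Finsler metric}

Let $\phi^\circ$ be a norm on $\R^d$, the surface tension, and let $\phi$ be its dual norm. A \emph{Wulff shape} is a set
\[
B_\phi(y,r)=\{x:\phi(x-y)\le r\},\qquad r>0.
\]
We denote by $\Wu$ the set of characteristic functions of finite, possibly empty, unions of Wulff shapes with pairwise disjoint interiors. The distance from $u$ to $\Wu$ in $L^q(\R^d)$ is written $\dist_q(u,\Wu)$.

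\subsection{General assumptions}

\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item $A=(\phi^\circ)^2$ is of class $C^3$ on $\R^d\setminus\{0\}$, and $D^2A$ is positive definite there.
\item $W(u)=u^2(1-u)^2$. We set $c_0=2\int_0^1\sqrt{W(s)}\diff s$.
\end{enumerate}
By (A1), the map $A_p$ is Lipschitz and strongly monotone, and $\phi$ is strictly convex and of class $C^2$ away from the origin. Convex duality gives
\begin{equation}\label{eq:dual}
A_p\big(\phi(z)\nabla\phi(z)\big)=2z .
\end{equation}

\subsection{Main results}

\begin{definition}\label{def:state}
An \emph{$\eps$-state} is a pair $(u,\mu)$ such that $u\ge0$ has compact support, $u\in H^2(\R^d)\cap C^{1,\alpha}(\R^d)$ for some $\alpha>0$, $\mu$ is locally Lipschitz, and
\begin{equation}\label{eq:state}
-\eps\Div A_p(\nabla u)+\frac1\eps W'(u)=\mu\qquad\text{a.e. in }\{u>0\}.
\end{equation}
Its dissipation $D$ is given by \eqref{eq:ED}. We call it \emph{$M$-bounded} if $E_\eps(u)+\int u\le M$.
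\end{definition}

Let $u_0\in H^1(\R^d)$ be nonnegative with compact support, and let $\tau\in(0,1]$. The JKO scheme is
\begin{equation}\label{eq:JKO}
u_k\in\argmin\Big\{E_\eps(u)+\frac1{2\tau}W_2^2(u,u_{k-1}):\ u\ge0,\ \int u=\int u_0\Big\},\qquad k\ge1 .
\end{equation}
The following standard facts are proved in Appendix \ref{app}.

\begin{lemma}\label{lem:JKO}
Minimizers in \eqref{eq:JKO} exist. For each of them there is $\mu_k$ such that $(u_k,\mu_k)$ is an $\eps$-state with dissipation $D_k=\tau^{-2}W_2^2(u_k,u_{k-1})$.
\end{lemma}

The \emph{discrete flow} is $u^\tau(t)=u_k$ for $t\in((k-1)\tau,k\tau]$, with $u^\tau(0)=u_0$. Minimality gives, for $t'<t$,
\begin{gather}
E_\eps(u_k)+\frac\tau2D_k\le E_\eps(u_{k-1}),\label{eq:diss}\\
W_2^2\big(u^\tau(t),u^\tau(t')\big)\le2(t-t'+\tau)\big(E_\eps(u^\tau(t'))-E_\eps(u^\tau(t))\big).\label{eq:holder}
\end{gather}
By \eqref{eq:holder} and the energy bound, every sequence of discrete flows with $\tau\to0$ has a subsequence that converges in $L^1\cap L^2$ at each time. We call any such limit a \emph{JKO solution} of \eqref{eq:CH}. This is how weak solutions are constructed in \cite{KL,EP}.

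Our first result is static.

\begin{thm}[Alexandrov theorem for diffuse interfaces]\label{thm:static}
Let $\eps_j\to0$, and let $(u_j,\mu_j)$ be $M$-bounded $\eps_j$-states whose dissipations satisfy $\eps_j^{-(d-2)/2}D_j\to0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Along a subsequence, $u_j\to\chi_\Omega$ in $L^2_{\rm loc}(\R^d)$, where $\Omega$ is a union of at most countably many Wulff shapes with disjoint interiors. In the interior of each of them, $\mu_j\to(d-1)c_0/\rho$ in $H^1_{\rm loc}$, where $\rho$ is its radius.
\item $\dist_2(u_j,\Wu)\to0$.
\end{enumerate}
\end{thm}

The main theorem follows from it.

\begin{thm}[Droplet resolution]\label{thm:main}
For all $M,\eta>0$ there are $\eps_0,T_0,\gamma_0>0$ with the following property. Let $\eps\le\eps_0$, and let $u$ be a JKO solution or a discrete flow with $E_\eps(u_0)+\int u_0\le M$. Then
\begin{equation}\label{eq:main}
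\big|\{t>0:\ \dist_2(u(t),\Wu)>\eta\}\big|\le T_0\,\eps^{-(d-2)/2}.
\end{equation}
If moreover $\int|x|^2u_0\le M$, then
\begin{equation}\label{eq:mainL1}
\big|\{0<t\le\gamma_0\eps^{-2/d}:\ \dist_1(u(t),\Wu)>\eta\}\big|\le T_0\,\eps^{-(d-2)/2}.
\end{equation}
\end{thm}

Estimate \eqref{eq:mainL1} says that the droplets carry almost all the mass. In three dimensions this holds for most times in the range $\eps^{-1/2}\ll t\ll\eps^{-2/3}$. In the plane the bound does not depend on $\eps$, and we obtain the long-time behaviour of the Hele-Shaw limit.

\begin{thm}[Sharp interface limits in the plane]\label{thm:plane}
Let $d=2$ and $\eps_j\to0$. Let $u_j$ be JKO solutions with $E_{\eps_j}(u_j(0))+\int(1+|x|^2)u_j(0)\le M$. Along a subsequence, $u_j(t)\to\chi_{\Omega(t)}$ in $L^1(\R^2)$ for every $t\ge0$. Every such limit satisfies
\[
\lim_{t\to\infty}\dist_1(\chi_{\Omega(t)},\Wu)=0 .
\]
\end{thm}

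\begin{remark}
The radii cannot be restricted, since every finite union of separated Wulff shapes is stationary for the Hele-Shaw flow. We do not prove convergence to a single element of $\Wu$, nor convergence of the energies. We also do not know whether the factor $\eps^{-1/2}$ can be removed when $d=3$. For this reason Theorem \ref{thm:plane} is limited to the plane.
\end{remark}

\section{A Heintze--Karcher inequality for diffuse interfaces}\label{sec:HK}

In this section $(u,\mu)$ is a fixed $M$-bounded $\eps$-state with $\eps\le1$.

\subsection{Normal rays of the level sets}

Let $Q=\phi^\circ(\nabla u)$ and $\mathcal R=\{\nabla u\ne0\}$. Since $u\ge0$ is $C^1$, we have $\mathcal R\subset\{u>0\}$. By \eqref{eq:state} and Schauder theory, $u\in C^2(\mathcal R)$. On $\mathcal R$ we set
\[
\zeta=\nabla\phi^\circ(\nabla u),\qquad H=-\Div\zeta,\qquad u_{\zeta\zeta}=D^2u\,\zeta\cdot\zeta .
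\]
Thus $\zeta$ is the inner Cahn--Hoffman vector, $\phi(\zeta)=1$ and $\zeta\cdot\nabla u=Q$. Since $A_p(\nabla u)=2Q\zeta$, equation \eqref{eq:state} becomes
\begin{equation}\label{eq:split}
\mu=2\eps QH-2\eps u_{\zeta\zeta}+\frac1\eps W'(u).
\end{equation}
For $s>0$ let $\Sigma_s=\{u=s\}\cap\mathcal R$, with unit normal $\nu$, and let $\mathcal P_s$ be the measure $\phi^\circ(\nu)\mathcal H^n$ on $\Sigma_s$. The coarea formula reads
\begin{equation}\label{eq:coarea}
\int_0^\infty\!\!\int_{\Sigma_s}f\diff\mathcal P_s\diff s=\int fQ\diff x .
\end{equation}

Define $\delta_s(y)=\min\{\phi(y-x):u(x)\le s\}$. The mass bound gives $\delta_s\le C s^{-1/d}$. For a.e.\ $y\in\{u>s\}$ the minimum is attained at a unique point $\pi_sy$, the \emph{foot} of $y$. Let $Y_s$ be the set of those $y$ whose foot is unique and lies in $\Sigma_s$. For $y\in Y_s$ and $x=\pi_sy$ we have $y=x+\delta_s(y)\zeta(x)$. The length of the ray from $x\in\Sigma_s$ is
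\[
\ell(x)=\sup\{t\ge0:\ \delta_s(x+t\zeta(x))=t\}.
\]
We write $Q_s(y)$, $H_s(y)$, $\ell_s(y)$ for the values of $Q$, $H$, $\ell$ at $\pi_sy$.

We recall the classical change of variables along rays \cite{MR,HLMG}. The restriction of $-D\zeta$ to the tangent space of $\Sigma_s$ has real eigenvalues $k_1,\dots,k_n$ with sum $H$. A Wulff shape of radius $\ell(x)$ touches $\Sigma_s$ at $x$ from inside, so $\ell k_i\le1$ and $\ell H\le n$. The map $(x,t)\mapsto x+t\zeta(x)$ is injective for $0<t<\ell(x)$, and it covers $Y_s$ up to a null set. Hence
\begin{equation}\label{eq:rays}
\int_{Y_s}f\diff y=\int_{\Sigma_s}\int_0^{\ell(x)}f(x+t\zeta)\,J\diff t\diff\mathcal P_s(x),\qquad J=\prod_{i=1}^n(1-tk_i).
\end{equation}
By Jensen's inequality, $-\partial_t\log J=\sum_ik_i/(1-tk_i)\ge H/(1-tH/n)$. Therefore
\begin{equation}\label{eq:BG}
\frac{J}{(1-tH/n)^n}\quad\text{and}\quad\frac{J}{(1+tH^-/n)^n}\quad\text{are nonincreasing in }t\in[0,\ell).
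\end{equation}

\begin{lemma}\label{lem:rays}
Let $V\subset\R^d$ be a Borel set and $Y_s^V=\{y\in Y_s:\pi_sy\in V\}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item With $\Theta=2\eps Q^2(1-\ell H^+/n)^d$ on $\mathcal R$ and $\Theta=0$ elsewhere,
\[
\int_0^\infty\!\!\int_{Y_s^V}2\eps Q_sH_s^+\diff y\diff s\le\frac nd\int_V\big(2\eps Q^2-\Theta\big)\diff x .
\]
\item For $s>0$ and $\gamma\in(0,1)$, $\ |\{y\in Y_s^V:\delta_sH_s>(1-\gamma)n\}|\le\gamma^d|Y_s^V|$.
\item Let $\omega(h)=\log(2+h)$ if $d=2$, and $\omega(h)=1+h$ if $d=3$. For $R>0$ set
\[
\mathfrak d(y)=\int_{\{s:\ y\in Y_s,\ \delta_s(y)\le2R\}}\frac{|\mu(y)-\mu(\pi_sy)|^2}{\omega(H_s^-(y))}\diff s .
\]
Then $\int\mathfrak d\diff y\le C_RD$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:BG}, $H^+\int_0^\ell J\diff t\le\frac nd\big(1-(1-\ell H^+/n)^d\big)$. Now use \eqref{eq:rays} and \eqref{eq:coarea}.

(b) Only rays with $H>0$ contribute. On $(0,n/H)$, the part $t>(1-\gamma)n/H$ carries the fraction $\gamma^d$ of the integral of $(1-tH/n)^n$. By \eqref{eq:BG} it carries at most this fraction of the integral of $J\chi_{\{t<\ell\}}$.

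(c) Fix a ray and put $w(t)=(1+tH^-/n)^n$. By \eqref{eq:BG}, $w(t')J(t)\le w(t)J(t')$ for $t'<t$. The Cauchy--Schwarz inequality with weight $w$ then gives, for a.e.\ ray,
\[
|\mu(x+t\zeta)-\mu(x)|^2J(t)\le C\Big(w(t)\int_0^t\frac{\diff t'}{w(t')}\Big)\int_0^\ell|\nabla\mu(x+t'\zeta)|^2J(t')\diff t'.
\]
The factor in parentheses equals $(1+tH^-)\log(1+tH^-)/H^-$ if $n=1$, and $t(1+tH^-/2)$ if $n=2$. For $t\le2R$ it is at most $C_R\,\omega(H^-)$. Integrating, we obtain
\[
\int\mathfrak d\diff y\le C_R\int_0^\infty\!\!\int_{\{u>s\}}|\nabla\mu|^2\diff x\diff s=C_RD.\qedhere
\]
\end{proof}

\subsection{The inequality at a point}

Two changes are needed to make \eqref{eq:formal} useful. We stop inflating the Wulff shape at a large finite radius, and we discard the levels at which $Q$ is too small. Fix a small $\theta>0$ and put
\[
R=\theta^{-1},\qquad\kappa=\theta^3,\qquad q_0=\sqrt{\kappa/\eps}.
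\]
Let $y$ be a point with $u(y)>0$. We set
\[
m=\mu(y),\qquad\Psi(s)=ms-\frac1\eps W(s),\qquad g(r)=\min_{B_\phi(y,r)}u .
\]
Let $q(r)$ be the smallest value of $Q$ at the points where this minimum is attained. The function $g$ is Lipschitz and nonincreasing, and $q$ is lower semicontinuous. We check below that $g'=-q$ a.e. Hence there is a smallest $r_*\in[R,2R]$ with $q(r_*)\le g(R)/R$. For $0<r\le r_*$ define
\begin{equation}\label{eq:P}
P(r)=\max\Big\{\eps q(r)^2+\Psi(g(r)),\ \ \kappa+\max\{\Psi(g(r)),-1\}\Big\}.
\end{equation}
A radius $r\le r_*$, and the corresponding level $g(r)$, are called \emph{active} if the first entry in \eqref{eq:P} is strictly larger than the second. This means that
\begin{equation}\label{eq:active}
\eps q(r)^2>\kappa+\big(\Psi(g(r))+1\big)^- .
\end{equation}
Let $\mathcal A(y)$ be the set of active levels. By Fubini's theorem, for a.e.\ $y$ and a.e.\ active level $s=g(r)$ we have $y\in Y_s$, $\delta_s(y)=r$ and $Q_s(y)=q(r)$. We set
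\[
h^\pm(y)=\int_{\mathcal A(y)}2\eps Q_s(y)H_s^\pm(y)\diff s .
\]
Where $u(y)=0$ we have $\Pi(y)=0$, and we put $h^\pm(y)=0$.

\begin{proposition}\label{prop:HK}
There is $\theta_0>0$, and for each $\theta\le\theta_0$ there is $\sigma_\theta>0$, such that the following holds if $\eps\le\sigma_\theta$ and $D\le\sigma_\theta\,\eps^{(d-2)/2}$. There are functions $e,e_0\ge0$, vanishing on $\{u=0\}$, such that at a.e.\ point of $\{u>0\}$
\begin{gather}
\Pi\le h^+-h^-+e,\label{eq:key}\\
\Pi-h^+-e\le P(r)\le h^++e\qquad\text{for all }0<r\le r_*,\label{eq:Pbound}\\
e\le\theta h^-+C\theta\Big(1+u+\frac1\eps W(u)+h^+\Big)+e_0.\label{eq:err}
\end{gather}
Moreover, $g(r_*)\le C\sqrt\eps$ and $\int e_0\le C_\theta\big(\sqrt D+\eps^{-(d-2)/2}D\big)$.
\end{proposition}

\begin{proof}
We use the abbreviations
\[
N=1+u(y)m^+,\qquad Z=\{s\in(0,u(y)):\Psi(s)>-1\},\qquad I(y)=\int_{B_\phi(y,2R)}\frac{\sqrt u\,|\nabla\mu|}{|x-y|^{d-1}}\diff x .
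\]
Young's convolution inequality gives $\int I\sqrt u\le C_\theta\sqrt D$. Suppose that $u\ge s>0$ on $B_\phi(y,r)$ with $r\le2R$, and that $\bar\mu$ is an average of $\mu$ over $B_\phi(y,r)$ with density at most $Cr^{-d}$. Integrating along the segments issuing from $y$ gives
\begin{equation}\label{eq:riesz}
|m-\bar\mu|\le Cs^{-1/2}I(y).
\end{equation}

\medskip\noindent\emph{Step 1. A differential inequality for $P$.}
If $u$ attains its minimum over $B_\phi(y,r)$ at a point $x\in\mathcal R$, then $x=y-r\zeta(x)$. Let $r'<r$, and let $x'$, $x$ be minimum points for these two radii. Moving $x'$ radially outwards and $x$ radially inwards, we find
\[
g(r)\le g(r')-Q(x')(r-r')+o(r-r'),\qquad g(r')\le g(r)+Q(x)(r-r')+o(r-r').
\]
The remainders are uniform because $\nabla u$ is uniformly continuous. It follows that $g'=-q$ a.e., and that $Q(x')\le Q(x)+o(1)$ as $r-r'\to0$.

If $Q(x')\ge q_0$ and $r-r'$ is small, both points lie in the compact subset $\{Q\ge q_0/2\}$ of $\mathcal R$, so the remainders are $O((r-r')^2)$. Hence $\max\{q(r),q_0\}+C_ur$ is nondecreasing for some constant $C_u$ depending on the state. Replacing $q$ by $\max\{q,q_0\}$ does not change $P$. Thus $P$ is the sum of a nondecreasing function and a Lipschitz function, and $P(r_2)-P(r_1)\ge\int_{r_1}^{r_2}P'$ for $r_1<r_2$.

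Let $r$ be an active radius, with minimum point $x$. The function $t\mapsto u(y-t\zeta(x))$ touches $g$ from above at $t=r$. So $g''(r)\le u_{\zeta\zeta}(x)$ for a.e.\ active $r$, and \eqref{eq:split} yields
\[
P'=-q\Big(2\eps g''+m-\frac1\eps W'(g)\Big)\ge-q\big(2\eps Q(x)H(x)+m-\mu(x)\big).
\]
At a.e.\ inactive radius, $P'=-q\,\Psi'(g)\chi_{\{\Psi(g)>-1\}}$. If $r$ is inactive and $\Psi(g(r))>-1$, then $q(r)\le q_0$ by \eqref{eq:active}. Define
\[
e_1=\int_{\mathcal A(y)}|m-\mu(\pi_sy)|\diff s,\qquad
e_2=\int_{\{r<r_*:\ g(r)\in Z,\ q(r)\le q_0\}}q\,\Psi'(g)^+\diff r,\qquad e_3=P(r_*)^+ .
\]
The substitution $s=g(r)$ gives
\[
P(r_2)-P(r_1)\ge-\int_{\mathcal A(y)\cap(g(r_2),g(r_1))}2\eps Q_sH_s\diff s-e_1-e_2,\qquad0<r_1<r_2\le r_* .
\]
Since $q(r)\to Q(y)$ as $r\to0$, we have $\liminf_{r\to0}P(r)\ge\Pi(y)$. Therefore \eqref{eq:key} and \eqref{eq:Pbound} hold with $e=e_1+e_2+e_3$. It remains to estimate these three terms.

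\medskip\noindent\emph{Step 2. The last radius.}
For small $\theta$, the mass bound shows that $u\le1/2$ on at least half of $B_\phi(y,R)$. There $W(u)\ge g(R)^2/4$. The energy bound gives
\[
s_*:=g(r_*)\le g(R)\le C(\eps R^{-d})^{1/2}.
\]
In particular $\eps q(r_*)^2\le\kappa$ for small $\eps$. So $r_*$ is inactive and $e_3\le\kappa+s_*m^+$.

Suppose $s_*>0$. Let $\bar\mu$ be the average of $\mu$ against a standard mollifier of scale $R$ supported in $B_\phi(y,R)$. We use \eqref{eq:state}, integrate the first term by parts, and note that $|W'|\le C(\sqrt W+W)$. This gives $|\bar\mu|\le C(\eps R^d)^{-1/2}$. Together with \eqref{eq:riesz},
\begin{equation}\label{eq:e3}
e_3\le\kappa+CR^{-d}+CI\sqrt{s_*}\le C\theta+CI\sqrt{u(y)} .
\end{equation}

\medskip\noindent\emph{Step 3. The discarded levels.}
We claim that
\begin{equation}\label{eq:e2}
e_2\le C\theta N+C_\theta I\sqrt{u(y)} .
\end{equation}
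Since $\Psi$ is a quartic polynomial with negative leading coefficient, $Z$ has at most two components. Let $(a,a+\Delta)$ be one of them. On it we have $|\Psi|\le N$ and $W\le\eps N$. The first bound and Markov's inequality for polynomials give $|\Psi'|\le CN/\Delta$. The second bound gives $\Delta\le C\sqrt{\eps N}$.

The whole component contributes at most $CN$ to $e_2$. As $\Delta\le u(y)$, we may therefore assume
\begin{equation}\label{eq:smallI}
I\sqrt\Delta\le c_\theta N,
\end{equation}
with $c_\theta$ as small as we wish. Put $G=\theta N/\Delta$. The levels below $a+\theta\Delta$, and those with $\Psi'<G$, contribute at most $C\theta N$. The remaining levels form at most two intervals. Let $[s_1,s_2]$ be the closure of one of them, so that $s_1\ge\theta\Delta$ and $\Psi'\ge G$ on $[s_1,s_2]$. Set
\[
r_1=\sup\{r\le2R:g(r)\ge s_1\},\qquad\lambda=\Big(\frac{4d\eps\Delta}G\Big)^{1/2}=\Delta\Big(\frac{4d\eps}{\theta N}\Big)^{1/2}.
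\]
We show that
\begin{equation}\label{eq:growth}
u(x)\ge s_2-\theta\Delta\qquad\text{whenever }B:=B_\phi(x,\lambda)\subset B_\phi(y,r_1).
\end{equation}

Consider $b(z)=s_1+(s_2-s_1)\big(1-\phi(z-x)^2/\lambda^2\big)$. By \eqref{eq:dual}, $-\eps\Div A_p(\nabla b)\le G$. On $\partial B$ we have $b\le u$. On $B\cap\{u<b\}$ we have $s_1\le u\le s_2$, and hence
\[
-\eps\Div A_p(\nabla u)=\Psi'(u)+\mu-m\ge G-|\mu-m| .
\]
Test the difference of these inequalities with $(b-u-k)^+$, $k\ge0$. The strong monotonicity of $A_p$ and Stampacchia's estimate, which applies because $2>d/2$, give
\[
\sup_B(b-u)\le C\frac{\lambda^2}\eps\,f=C\frac\Delta G\,f,\qquad f:=\Big(\frac1{|B|}\int_B|\mu-m|^2\Big)^{1/2}.
\]
So \eqref{eq:growth} holds if $f\le c\,\theta G$.

On $B_\phi(y,r_1)$ we have $\int|\nabla\mu|^2\le D/s_1$. We apply there \eqref{eq:riesz} and the Sobolev--Poincar\'e inequality, with exponent $6$ if $d=3$ and exponent $8$ if $d=2$. This gives
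\[
f\le Cs_1^{-1/2}I+C_\theta\Big(\frac{D}{s_1\lambda^{n/2}}\Big)^{1/2}.
\]
By \eqref{eq:smallI}, the first term is at most $c\,\theta G/2$. The second term is also at most $c\,\theta G/2$ once $\sigma_\theta$ is small, because $N\ge1$ and
\[
G^2s_1\lambda\ge c_\theta N^{3/2}\eps^{1/2},\qquad G^2s_1\lambda^{1/2}\ge c_\theta N^{7/4}\eps^{1/4}\Delta^{-1/2}\ge c_\theta N^{3/2}.
\]
The first of these bounds is used for $d=3$ and the second for $d=2$. This proves \eqref{eq:growth}.

By \eqref{eq:growth}, the radii $r\le2R$ with $s_1\le g(r)<s_2-\theta\Delta$ lie in $[r_1-\lambda,r_1]$. Their contribution to $e_2$ is at most
\[
\frac{CN}\Delta\,q_0\lambda=C\Big(\frac{\kappa N}\theta\Big)^{1/2}\le C\theta N .
\]
The levels in $[s_2-\theta\Delta,s_2]$ contribute at most $C\theta N$. This proves \eqref{eq:e2}.

\medskip\noindent\emph{Step 4. The oscillation of $\mu$.}
With $\mathfrak d$ and $\omega$ from Lemma \ref{lem:rays}(c), the Cauchy--Schwarz inequality gives
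\[
e_1^2\le\mathfrak d(y)\int_{\mathcal A(y)}\omega(H_s^-)\diff s .
\]
By \eqref{eq:active}, the active levels satisfy $\eps^2Q_s^2\ge\eps\kappa+(W(s)-\eps N)^+$. If $d=3$, it follows that
\[
\int_{\mathcal A(y)}\omega(H_s^-)\diff s\le u(y)+(\eps\kappa)^{-1/2}h^- .
\]
If $d=2$, we use $\log(2+h)\le2\eps Q_sh+\log(2+1/(\eps Q_s))$. On the levels with $W(s)\ge2\eps N$ we have $\eps Q_s\ge\sqrt{W(s)/2}$. The other levels form a set of measure at most $C\sqrt{\eps N}$. Hence
\[
\int_{\mathcal A(y)}\omega(H_s^-)\diff s\le h^-+C(1+u(y))+C\sqrt{\eps N}\log\big(2+(\eps\kappa)^{-1/2}\big)\le h^-+C_\theta(N+u(y)).
\]
In both dimensions, Young's inequality gives
\begin{equation}\label{eq:e1}
e_1\le\theta\big(h^-+N+u(y)\big)+C_\theta\,\eps^{-(d-2)/2}\mathfrak d(y).
\end{equation}

\medskip\noindent\emph{Step 5. Conclusion.}
Adding \eqref{eq:e3}, \eqref{eq:e2} and \eqref{eq:e1}, we get
\[
e\le\theta h^-+C\theta(N+u)+e_0,\qquad e_0=C_\theta\big(I\sqrt u+\eps^{-(d-2)/2}\mathfrak d\big).
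\]
The function $e_0$ satisfies the required integral bound. By \eqref{eq:Pi} and \eqref{eq:key},
\[
N\le1+\frac1\eps W(u)+\Pi^+\le1+\frac1\eps W(u)+h^++C\theta(N+u)+e_0 .
\]
For small $\theta$ we absorb $N$ on the left. Enlarging $e_0$ by a constant factor, we obtain \eqref{eq:err}.
\end{proof}

\section{Proof of Theorem \ref{thm:static}: Rigidity of slowly dissipating states}\label{sec:static}

We omit the index $j$ from $\eps$ and from the quantities of Section \ref{sec:HK}, and we do not relabel subsequences.

\subsection{Step 1: Compactness and almost equality}

The energy bounds $\int\sqrt{W(u_j)}\,|\nabla u_j|$. By the coarea formula there are $s_j\in[\frac14,\frac34]$ such that the sets $\Omega_j=\{u_j>s_j\}$ have perimeter and volume at most $C$. Moreover,
\begin{equation}\label{eq:close}
\|u_j-\chi_{\{u_j>s\}}\|_{L^2}^2\le16\int W(u_j)\le C\eps\qquad\text{for all }s\in[\tfrac14,\tfrac34].
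\end{equation}
We may thus assume that $u_j\to\chi_\Omega$ in $L^2_{\rm loc}$, with $|\Omega|<\infty$. We may also assume that the energy densities converge weakly-$*$ to a finite measure $\mathfrak m$. Let $\beta(L)=\mathfrak m(\{|x|\ge L\})$, which tends to $0$ as $L\to\infty$.

The stress tensor $\mathbf T=(\eps Q^2+W(u_j)/\eps)\,Id-\eps\nabla u_j\otimes A_p(\nabla u_j)$ satisfies $\Div\mathbf T=\mu_j\nabla u_j$. So for every Lipschitz vector field $X$,
\[
\int\mathbf T:\nabla X=\int u_j\mu_j\Div X+\int u_j\nabla\mu_j\cdot X .
\]
Take $X=x\min\{1,L^d/|x|^d\}$. Then $\Div X=d\,\chi_{B_L}$ and $|X|\le L$, while $|\nabla X|\le C(L/|x|)^d$ outside $B_L$. Since $\tr\mathbf T-d\,u_j\mu_j=2n\eps Q^2-d\,\Pi$, we obtain the virial estimate
\begin{equation}\label{eq:virial}
\int_{B_L}\Pi\ge\frac nd\int_{B_L}2\eps Q^2-C\beta(L)-o(1)\qquad\text{as }j\to\infty .
\end{equation}

For $L$ large, apply Proposition \ref{prop:HK} with $\theta=L^{-d-1}$. The active feet of the points of $B_L$ lie in $V=B_{L+CR}$. The energy in $V\setminus B_L$ is at most $\beta(L)+o(1)$. Hence Lemma \ref{lem:rays}(a) gives
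\begin{equation}\label{eq:HKint}
\int_{B_L}h^+\le\frac nd\int_{B_L}\big(2\eps Q^2-\Theta\big)+C\beta(L)+o(1).
\end{equation}
In particular $\int_{B_L}h^+\le C$. By \eqref{eq:err}, $\int_{B_L}(e-\theta h^-)^+\le C/L+o(1)$. By \eqref{eq:key}, $h^+-\Pi\ge h^--e$. Subtracting \eqref{eq:virial} from \eqref{eq:HKint}, we conclude that
\[
\limsup_{j\to\infty}\int_{B_L}\big(h^-+e+|h^+-\Pi|+\Theta\big)\le C\big(\beta(L)+L^{-1}\big).
\]
From now on we let $L=L_j\to\infty$, and accordingly $\theta=\theta_j\to0$, so slowly that Proposition \ref{prop:HK} applies and
\begin{equation}\label{eq:vanish}
h^-,\ \ e,\ \ h^+-\Pi,\ \ \Theta\ \longrightarrow\ 0\quad\text{in }L^1_{\rm loc}(\R^d),\qquad h^+\text{ is bounded in }L^1_{\rm loc}(\R^d).
\end{equation}

\subsection{Step 2: The limit set is open and most rays are focal}

Both $\Pi$ and $\Pi-u_j\mu_j$ are bounded in $L^1_{\rm loc}$, and $u_j\to1$ in measure on $\Omega$. Fix $K,\eta>0$. By \eqref{eq:vanish} and \eqref{eq:Pbound}, there are $\Lambda>0$ and sets $F_j\subset\Omega\cap B_K$ with the following properties for large $j$. First, $|(\Omega\cap B_K)\setminus F_j|\le\eta$. Second, $u_j\to1$ uniformly on $F_j$. Third, for $y\in F_j$,
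\begin{equation}\label{eq:tight}
|\mu_j(y)|\le\Lambda,\qquad-\tfrac12\le P(r)\le\Lambda\quad\text{for all }r\le r_* .
\end{equation}

Let $y\in F_j$. If $W(g(r))>(2\Lambda+1)\eps$, then $\Psi(g(r))<-1$. The second entry in \eqref{eq:P} is then $\kappa-1<-\frac12$, so $r$ is active and $P=\eps q^2+\Psi(g)$. For all other radii we still have $\eps q^2+\Psi(g)\le\Lambda$. Consequently,
\begin{equation}\label{eq:profile}
\big|\eps q(r)-\sqrt{W(g(r))}\big|\le C_\Lambda\sqrt\eps\qquad\text{for all }r\le r_* .
\end{equation}
Recall that $g(r_*)\le C\sqrt\eps$. Thus, given $[a,b]\subset(0,1)$, for large $j$ all levels in $[a,b]$ are active, and $\eps q\ge c_{a,b}$ on them. In particular $\delta_a(y)-\delta_b(y)\le C_{a,b}\,\eps$ for $y\in F_j$.

Outside $\Omega$, both $\delta_a$ and $\delta_b$ vanish except on a set of locally vanishing measure. As $K$ and $\eta$ are arbitrary, $\delta_a-\delta_b\to0$ in measure on $\R^d$. These functions are bounded and $1$-Lipschitz with respect to $\phi$. Along a subsequence there is therefore a single function $\delta$ such that
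\[
\delta_s\to\delta\quad\text{locally uniformly in }(y,s)\in\R^d\times(0,1).
\]
The open set $U=\{\delta>0\}$ is contained in $\Omega$ up to a null set.

Let $\Gamma_j$ be the set of $(y,s)\in(\Omega\cap B_K)\times[a,b]$ such that
\[
y\in Y_s,\qquad\eps Q_s(y)\ge c_{a,b},\qquad H_s(y)\ge-1 .
\]
By \eqref{eq:profile}, and since $h^-\to0$, the complement of $\Gamma_j$ in $(\Omega\cap B_K)\times[a,b]$ has measure tending to $0$. On the corresponding rays we have $\ell\le C_a$, and $J\le C_a$ by \eqref{eq:BG}. Hence \eqref{eq:rays} and \eqref{eq:coarea} give, for $f\ge0$ and $t>0$,
\[
\int_{\Gamma_j\cap\{\delta_s\le t\}}f(\pi_sy)\diff y\diff s\le C_{a,b}\,t\int_{B_{K+C_a}}f\,\eps Q^2\diff x .
\]
With $f=1$ and $t\to0$, this shows that $\delta>0$ a.e.\ in $\Omega$. So $\Omega=U$ up to a null set. With $f=(1-\ell H^+/n)^d$ and $t=C_a$, and because $\Theta\to0$, it shows that
\begin{equation}\label{eq:focal}
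\ell_s(y)H_s(y)\to n\qquad\text{in measure on }U\times(0,1).
\end{equation}

\subsection{Step 3: The pressure}

On each compact subset of $U$ we have $u_j>\frac34$ for large $j$. Thus $\nabla\mu_j\to0$ in $L^2_{\rm loc}(U)$. By \eqref{eq:tight} and the Poincar\'e inequality, along a subsequence $\mu_j\to p$ in $H^1_{\rm loc}(U)$, where $p$ is locally constant.

For $u\ge\frac34$ we have $W'(u)(u-1)\ge W(u)$. Testing \eqref{eq:state} with $(u_j-1)\psi^2$, where $\psi\in C_c^\infty(U)$, we find
\begin{equation}\label{eq:noenergy}
\eps Q^2+\frac1\eps W(u_j)\to0\qquad\text{in }L^1_{\rm loc}(U).
\end{equation}
Hence $\Pi\to p$ in measure on $U$, and $h^+\to p$ in measure on $U$ by \eqref{eq:vanish}.

Fix a compact set $U'\subset U$. Choose $t>0$ so small that $\delta>2t$ on $U'$, and let $V=U'+B_\phi(0,t)\subset U$. By Lemma \ref{lem:rays}(a) and \eqref{eq:noenergy}, the part of $h^+$ coming from the levels with $\delta_s(y)\le t$ tends to $0$ in $L^1(U')$. For the other levels we have $H_s\le n/\ell_s\le n/\delta_s\le n/t$. Put $\hat H_s(y)=H_s^+(y)$ if $y\in Y_s$ and $\delta_s(y)>t$, and $\hat H_s(y)=0$ otherwise. Then \eqref{eq:profile} gives
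\begin{equation}\label{eq:GT}
\int_0^12\sqrt{W(s)}\,\hat H_s(y)\diff s\to p(y)\qquad\text{in measure on }U'.
\end{equation}
Since $\hat H_s\le n/\delta_s$, we get $p\le nc_0/\delta$. Since $\ell_s\le Cs^{-1/d}$, \eqref{eq:focal} shows that $p>0$. Thus
\begin{equation}\label{eq:rho}
\rho:=\frac{nc_0}p\quad\text{is positive and locally constant on }U,\qquad\text{and}\qquad\delta\le\rho\quad\text{in }U .
\end{equation}

\subsection{Step 4: Identification of the droplets}

For $y\in Y_s$, let $z_j(y,s)$ be the endpoint of the ray through $y$. It satisfies
\[
\delta_s(z_j)=\ell_s(y),\qquad\phi(y-z_j)=\delta_s(z_j)-\delta_s(y).
\]
Let $(y,s)$ vary in a compact subset of $U\times(0,1)$, and let $(y,z)$ be any limit of pairs $(y,z_j)$. Then $\phi(y-z)=\delta(z)-\delta(y)<\delta(z)$. The interior of $B_\phi(z,\delta(z))$ is a connected subset of $U$ that contains $y$. So $\rho(z)=\rho(y)$, and $\delta(z)\le\rho(y)$ by \eqref{eq:rho}. This proves that $\ell_s(y)\le\rho(y)+o(1)$ locally uniformly.

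By \eqref{eq:focal}, it follows that $(n/\rho-\hat H_s)^+\to0$ in measure. By \eqref{eq:GT}, the mean of the bounded functions $\hat H_s$ with respect to $c_0^{-1}2\sqrt{W(s)}\diff s$ tends to $n/\rho$. Therefore
\[
H_s\to n/\rho\quad\text{and}\quad\ell_s\to\rho\qquad\text{in measure on }U\times(0,1).
\]
We pass to a subsequence and fix a level $s$ at which both limits hold for a.e.\ $y\in U$. Define
\[
\mathcal C=\{z\in U:\delta(z)=\rho(z)\}.
\]
For a.e.\ $y\in U$, any limit $z$ of $z_j(y,s)$ belongs to $\mathcal C$, and $y\in B_\phi(z,\rho(z))$. Thus the Wulff shapes $B_\phi(z,\rho(z))$, $z\in\mathcal C$, cover $U$ up to a null set. Their interiors lie in $U$.

Next we apply Lemma \ref{lem:rays}(b) with $V$ a large ball. For $\gamma\in(0,1)$, Fatou's lemma gives
\[
|\{y\in U:\delta(y)>(1-\gamma)\rho(y)\}|\le\gamma^d|U| .
\]
The set on the left contains the interior of $B_\phi(z,\gamma\rho(z))$ for each $z\in\mathcal C$. For finitely many points of $\mathcal C$ and small $\gamma$, these small Wulff shapes are disjoint. Dividing by $\gamma^d$, we obtain
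\[
\sum_{z\in\mathcal C}|B_\phi(z,\rho(z))|\le|U| .
\]
Hence $\mathcal C$ is at most countable. Since these Wulff shapes also cover $U$, their interiors are disjoint. In each of them $\mu_j\to p=nc_0/\rho$. This proves (i).

\subsection{Step 5: The global statement}

It suffices to prove (ii) along a subsequence of an arbitrary subsequence. Fix $\gamma\in(0,\frac12)$ and tile $\R^d$ by unit cubes. By the relative isoperimetric inequality, the cubes that meet $\Omega_j$ in a set of measure at most $\gamma$ contain a total volume at most $C\gamma^{1/d}$ of $\Omega_j$. There are at most $C/\gamma$ other cubes. Along a subsequence, they split into finitely many groups of bounded diameter whose mutual distances diverge.

We apply (i) to the translates of $u_j$ centred at each group. From each limit we keep finitely many Wulff shapes that carry almost all its volume, and we translate them back. For large $j$ the resulting Wulff shapes have disjoint interiors. Therefore $\limsup_j\dist_1(\chi_{\Omega_j},\Wu)\le C\gamma^{1/d}$. Since $\gamma$ is arbitrary, (ii) follows from \eqref{eq:close}.\qed

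\section{Proof of Theorems \ref{thm:main} and \ref{thm:plane}: Long-time behaviour}\label{sec:dynamic}

Arguing by contradiction, Theorem \ref{thm:static}(ii) gives for each $\eta>0$ a number $\sigma(\eta)>0$ such that every $M$-bounded $\eps$-state satisfies
\begin{equation}\label{eq:sigma}
\eps\le\sigma(\eta),\quad D\le\sigma(\eta)\,\eps^{(d-2)/2}\qquad\Longrightarrow\qquad\dist_2(u,\Wu)\le\eta .
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}

For a discrete flow, \eqref{eq:diss} gives $\sum_k\tau D_k\le2M$. By Lemma \ref{lem:JKO}, \eqref{eq:sigma} and Chebyshev's inequality, \eqref{eq:main} holds with $T_0=2M/\sigma(\eta)$.

Suppose now that $\int|x|^2u_0\le M$. Then \eqref{eq:holder} gives $\int|x|^2u(t)\le C(1+t)$. Let $\chi=\chi_{\{u(t)>1/2\}}$. We use \eqref{eq:close} inside $B_L$ and the bound $|u(t)-\chi|\le3u(t)$ outside. This gives
\begin{equation}\label{eq:L1}
\|u(t)-\chi\|_{L^1}\le C(\eps L^d)^{1/2}+C\,\frac{1+t}{L^2}\qquad\text{for all }L>0 .
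\end{equation}
Choose $L^2$ to be a large multiple of $1+t$. The right-hand side is then at most $\eta/2$ for $t\le\gamma_0\eps^{-2/d}$, provided $\gamma_0$ and $\eps$ are small. Moreover,
\[
\dist_1(u(t),\Wu)\le\|u(t)-\chi\|_{L^1}+\big(\|u(t)-\chi\|_{L^2}+\dist_2(u(t),\Wu)\big)^2 .
\]
So \eqref{eq:mainL1} follows from \eqref{eq:main}, applied with a smaller $\eta$.

The conditions $\dist_q(\cdot,\Wu)>\eta$ are open in $L^q$. By Fatou's lemma, both estimates pass to JKO solutions.\qed

\subsection{Proof of Theorem \ref{thm:plane}}

By \eqref{eq:close}, \eqref{eq:L1} and the bounds on perimeters and second moments, any sequence $u_j(t_j)$ with $t_j$ bounded is precompact in $L^1\cap L^2$. Its limits are characteristic functions of sets of perimeter at most $C$. Together with \eqref{eq:holder}, this gives the convergent subsequence. It also shows that $u_j(t_j)\to\chi_{\Omega(t)}$ whenever $t_j\to t$. The same remarks apply to discrete flows with $\tau_j\to0$. By a diagonal argument we may therefore assume that the $u_j$ are such discrete flows.

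By Helly's theorem, along a subsequence the nonincreasing functions $t\mapsto E_{\eps_j}(u_j(t))$ converge pointwise to a nonincreasing function $\mathcal E\ge0$. Thus $\alpha(t):=\mathcal E(t-2)-\mathcal E(t)\to0$ as $t\to\infty$.

Fix $\eta>0$, and let $t$ be so large that $2\alpha(t)<\sigma(\eta)$. By \eqref{eq:diss}, for large $j$ there is $t_j\in[t-1,t]$ at which the dissipation is at most $\sigma(\eta)$. Let $t'$ be a limit point of the $t_j$. Then \eqref{eq:sigma} with $d=2$ and \eqref{eq:holder} give
\[
\dist_1(\chi_{\Omega(t')},\Wu)\le\eta^2,\qquad W_2^2(\chi_{\Omega(t)},\chi_{\Omega(t')})\le2\alpha(t).
\]
Both sets have perimeter and volume at most $C$. Mollifying at scale $r$, we find
\[
|\Omega(t)\triangle\Omega(t')|\le Cr+\frac Cr\,W_2(\chi_{\Omega(t)},\chi_{\Omega(t')})\qquad\text{for all }r>0 .
\]
Hence $\dist_1(\chi_{\Omega(t)},\Wu)\le\eta^2+C\alpha(t)^{1/4}$. We conclude by letting $t\to\infty$ and then $\eta\to0$.\qed

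\appendix
\section{Proof of Lemma \ref{lem:JKO}}\label{app}

By induction, $v=u_{k-1}$ is supported in some ball $B_L$. Minimizing sequences are bounded in $H^1$ and have bounded second moments, so a minimizer $u$ exists.

Every competitor has a Kantorovich potential $\psi$ for its transport to $v$ such that $\psi(0)=0$ and $|x|^2/2-\psi$ is convex and $L$-Lipschitz; see \cite{Santambrogio}. Let $\mathcal K$ be the set of such potentials for $u$. It is convex, and compact for locally uniform convergence. Given a competitor $w$, let $\psi_t$ be a potential for $u_t=u+t(w-u)$. Duality gives
\[
\tfrac12W_2^2(u_t,v)-\tfrac12W_2^2(u,v)\le t\int\psi_t\,(w-u).
\]
As $t\to0$, a subsequence of $\psi_t$ converges to some $\psi\in\mathcal K$. Minimality then yields $\langle E_\eps'(u)+\psi/\tau,w-u\rangle\ge0$. By the minimax theorem \cite{Sion}, a single $\psi\in\mathcal K$ works for all $w$. Hence, for a suitable constant $\lambda$ and $\mu=\lambda-\psi/\tau$,
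\[
E_\eps'(u)\ge\mu,\qquad\langle E_\eps'(u)-\mu,u\rangle=0 .
\]

This is an obstacle problem with right-hand side $f=\mu-W'(u)/\eps\in L^2_{\rm loc}$. The Lewy--Stampacchia inequality \cite{KS} gives $f\le-\eps\Div A_p(\nabla u)\le f^+$. So $u\in H^2_{\rm loc}\subset C^0$, and \eqref{eq:state} holds. Now $f$ is locally bounded. The De Giorgi theorem, applied to the derivatives of $u$, gives $u\in C^{1,\alpha}_{\rm loc}$.

Since $\mu\to-\infty$ at infinity, we have $-\eps\Div A_p(\nabla u)\le Cu/\eps$ outside a ball. The local maximum principle shows that $u\to0$ at infinity. Far from the origin we therefore have $\eps\Div A_p(\nabla u)\ge1$ in $\{u>0\}$. Suppose that $u(x_0)>0$ at such a far point. Comparison with $\phi(x-x_0)^2/(4d\eps)$, using \eqref{eq:dual}, gives $\max_{B_\phi(x_0,1)}u\ge1/(4d\eps)$. This contradicts the decay of $u$, so $u$ has compact support.

Finally, $x-\nabla\psi(x)$ is the optimal map from $u$ to $v$. Hence $\int u|\nabla\mu|^2=\tau^{-2}W_2^2(u,v)$.\qed

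\end{document}
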